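\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title{Neighbor graphs of unimodular lattices without short vectors
and the extremal lattices of rank $32$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kneser's neighbor graph after the lattices with short vectors have
been deleted. For every $m\le (n-4\log p)/(2\pi e)$, the $p$-neighbor graph
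on the unimodular lattices of rank $n$, given parity and minimum greater
than $m$ is connected ($p$ is odd if the lattices are odd). Asymptotically,
this is the whole range of the Conway--Thompson existence theorem. Using
Arthur's classification in rank $32$, we also show that the $2$-neighbor
graph on the even unimodular lattices without roots is connected in every
rank.
\end{abstract}

\section{Introduction}

This paper is concerned with chains of neighbors which avoid short vectors.
By a theorem of Kneser~\cite{Kneser}, every even unimodular lattice of rank
$n$ can be reached from any other, up to isometry, by passing repeatedly to
a $2$-neighbor. The chain which this theorem provides may run through
lattices with many short vectors, even if its two ends have none. A search
for dense lattices, however, would discard every neighbor whose minimum is
too small, and the question is whether such a search can still reach all of
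the lattices it is looking for. The first case is that of the even
unimodular lattices of rank $32$ without roots. There are more than $10^7$
of them by King~\cite{King}, and they have not been classified. They make
up only about one seventh of the mass of their genus.

For a fixed rank and all sufficiently large primes $p$, any two classes in
the genus are $p$-neighbors, by Chenevier~\cite{Chenevier}. For a fixed
prime, we know of no earlier answer to the question for even lattices in
any rank $n\ge32$.

We prove that the $p$-neighbor graph on the lattices of minimum greater
than $m$ is connected whenever
\[
m\le\frac{n-4\log p}{2\pi e},
\]
and that its spectral gap is bounded below by an absolute constant
(Theorem~\ref{thm:main}). The Conway--Thompson theorem
\cite[Chapter~II, \S9]{MH} gives odd and even unimodular lattices of
minimum at least $n/(2\pi e)-1/2$, and to our knowledge no infinite family
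with a larger coefficient of $n$ is known. We also prove that the even
unimodular lattices without roots are connected by $2$-neighbors in every
rank (Theorem~\ref{thm:rootless}). In particular, all extremal even
unimodular lattices of rank $32$ can be reached from the Barnes--Wall
lattice through extremal lattices.

The proofs compare two numbers: the second eigenvalue of the neighbor
operator, and the least proportion of admissible neighbors of an admissible
lattice. The second number has to be bounded for every single lattice, so
an average over the genus does not suffice. We bound it by a polynomial
argument which uses integrality and the minimum together
(Proposition~\ref{prop:degree}). In rank $32$ this comparison fails, but
only because of one eigenfunction, which is given by the number of roots.
A function supported on the lattices without roots does not see it. Rank
$32$ is the only place where we use the work of Arthur~\cite{Arthur} and
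Ta\"\i bi~\cite{Taibi}.

Section~\ref{sec:pre} fixes notation and collects the facts on neighbors
that we need. In Section~\ref{sec:main}, we treat lattices whose minimum is
below the Conway--Thompson bound. In Section~\ref{sec:32}, we treat rank
$32$. Some inner product distributions are computed in the appendix.

\section{Unimodular lattices and their neighbors}\label{sec:pre}

All lattices are positive definite. The \emph{norm} of a vector $x$ is
$(x,x)$, a \emph{root} is a vector of norm $2$, and $\min L$ is the least
norm of a nonzero vector of $L$. The dual lattice of $L$ is $L^*$, and $L$
is \emph{unimodular} if $L=L^*$. For $y>0$, put
$\theta_L(y)=\sum_{x\in L}e^{-\pi y(x,x)}$. If $L$ is unimodular of rank
$n$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\theta_L(1/y)=y^{n/2}\theta_L(y).
\end{equation}

Let $n\ge8$, and let $\cG$ be either the genus of odd unimodular lattices
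of rank $n$ or, if $8\mid n$, the genus of even ones. Let $p$ be a prime,
which we assume to be odd in the first case. We write $X$ for the finite
set of isometry classes in $\cG$, and $X_{>m}$ for the subset of classes of
minimum greater than $m$. Let $\mu$ be the probability measure on $X$ for
which $\mu(L)$ is proportional to $1/|\Aut(L)|$. For real functions on $X$,
put $\la f,g\ra=\sum_L\mu(L)f(L)g(L)$.

For $L\in\cG$, the map $x\mapsto(x,x)/2\bmod p$ is a nondegenerate
quadratic form on $L/pL$. Its Witt index $r$ depends only on $\cG$ and $p$,
and $3\le r\le n/2$. By a \emph{point} of $L$ we mean a singular
$1$-dimensional subspace of $L/pL$. The number of points is
\begin{equation}\label{eq:c}
c=\frac{(p^r-1)(p^{n-r-1}+1)}{p-1}>p^{n-2}+p^{n-3}.
\end{equation}
We write $v\sim v'$ if $v$ and $v'$ are distinct orthogonal points. This
defines a strongly regular graph of valency
$p(p^{r-1}-1)(p^{n-r-2}+1)/(p-1)$, whose other eigenvalues are $p^{r-1}-1$
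and $-p^{n-r-2}-1$ (see \cite[Section~2.2]{BVM}). The ratio of the second
eigenvalue to the valency is therefore less than
\begin{equation}\label{eq:eta}
\eta=p^{2-n/2}.
\end{equation}

For a totally singular subspace $W$ of $L/pL$, let $L_W\subset L$ be the
preimage of $W^\perp$. The next two lemmas are standard
(cf.~\cite[Chapter~3]{CL}).

\begin{lem}\label{lem:over}
Let $M=L_W$, where $\dim W=k$. Then $M^*/M$, with the form
$x\mapsto p(x,x)/2\bmod p$, is a split quadratic space of dimension $2k$
over $\FF_p$. The lattices $N\in\cG$ containing $M$ correspond to its
totally singular $k$-dimensional subspaces. For each such $N$ there is a
unique totally singular $k$-dimensional subspace $W'$ of $N/pN$ with
$M=N_{W'}$.
\end{lem}
\begin{proof}
Let $\tilde W\subset L$ be the preimage of $W$. Then $M^*=p^{-1}\tilde W$
and $\tilde W\subset M$, so $M^*/M$ is elementary abelian of order
$p^{2k}$. The form is well defined because $W$ is totally singular. It is
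nondegenerate by duality, and it vanishes on $L/M$, so it is split. The
preimage $N$ of a totally singular $k$-dimensional subspace is integral of
determinant $1$. It is even if $p=2$, and it has the same $2$-adic
completion as $L$ if $p$ is odd. Thus $N\in\cG$. Conversely, every
$N\in\cG$ containing $M$ gives such a subspace $N/M$. For the last
assertion, take $W'=pM^*/pN$.
\end{proof}

\begin{df}
For a point $v$ of $L$, exactly two lattices of $\cG$ contain $L_v$. The one
different from $L$ is denoted by $L^v$ and is called a \emph{$p$-neighbor}
of $L$. The \emph{$p$-neighbor graph} on a subset $A$ of $X$ joins two
classes of $A$ if they have representatives which are $p$-neighbors.
\end{df}

The $c$ lattices $L^v$ are exactly the lattices of $\cG$ which meet $L$ in
a sublattice of index $p$. Since $L^v\subset L_v^*$, we have
\begin{equation}\label{eq:new}
x\in L^v\setminus L\quad\Longrightarrow\quad
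px\in L\text{ and }px\bmod pL\text{ spans }v.
\end{equation}
If $\dim W=2$, then $2(p+1)$ lattices of $\cG$ contain $L_W$, and the
neighbor relation makes them a complete bipartite graph $K_{p+1,p+1}$. The
vertices adjacent to $L$ are the lattices $L^v$ with $v\subset W$.

\begin{lem}\label{lem:mass}
Fix $k$, and let $F(L,M)$ depend only on the isometry class of the pair
$(L,M)$. Then
\[
\sum_{L\in X}\frac1{|\Aut(L)|}\sum_{\dim W=k}F(L,L_W)
=\sum_M\frac1{|\Aut(M)|}\sum_{L\in\cG,\ L\supset M}F(L,M),
\]
where $M$ runs over the isometry classes of the lattices $L_W$ with
$\dim W=k$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:over} and the orbit-stabilizer theorem, both sides equal
the sum of $F(L,M)/|\Aut(L)\cap\Aut(M)|$ over the classes of pairs.
\end{proof}

The \emph{neighbor operator} $T$ is defined by
\[
Tf(L)=\frac1c\sum_v f(L^v).
\]
It is self-adjoint, by Lemma~\ref{lem:mass} with $k=1$. Since $\cG$ is a
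single spinor genus, Kneser's theorem says that the $p$-neighbor graph on
$X$ is connected (\cite{Kneser}; see also \cite{Chenevier,CL}). Hence only
the constant functions are fixed by $T$.

\begin{df}
The \emph{neighbor walk} on $A\subset X$ moves from $L$ as follows. It
chooses a point $v$ uniformly, goes to $L^v$ if $L^v\in A$, and stays at
$L$ otherwise. Let $P$ be its transition operator. The walk has \emph{gap
at least $\gamma$} if $\la(1-P)f,f\ra\ge\gamma\la f,f\ra$ for all functions
$f$ on $A$ with $\la f,1\ra=0$.
\end{df}

Here and below, functions on $A$ are extended by zero to $X$.

\begin{lem}\label{lem:compare}
Let $A\subset X$ and $a>\lambda$. Suppose that
\begin{enumerate}
\item[(i)] every $L\in A$ has at least $ac$ neighbors in $A$;
\item[(ii)] $\la Tf,f\ra\le\lambda\la f,f\ra$ for every function $f$ on $A$
with $\la f,1\ra=0$.
\end{enumerate}
Then the neighbor walk on $A$ has gap at least $a-\lambda$, and the
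$p$-neighbor graph on $A$ is connected.
\end{lem}
\begin{proof}
Let $a(L)$ be the proportion of the neighbors of $L$ which lie in $A$. For
$L\in A$ we have $(1-P)f(L)=a(L)f(L)-Tf(L)$. Thus $P$ is self-adjoint, and
the bound on the gap follows from (i) and (ii). If the graph were
disconnected, there would be a nonzero $f$ with $\la f,1\ra=0$ which is
constant on each component. Then $Pf=f$, a contradiction.
\end{proof}

\section{Connectedness below the Conway--Thompson bound}\label{sec:main}

In this section, we verify the two hypotheses of Lemma~\ref{lem:compare}
for $A=X_{>m}$.

\subsection{The second eigenvalue}

Bounds for the spectrum of neighbor operators are available from the theory
of automorphic forms (see \cite{Chenevier,CL}). We need an explicit bound
which is uniform in the rank, and we obtain it by a local-to-global
argument in the manner of Garland~\cite{Garland} and \.Zuk~\cite{Zuk}.

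\begin{prop}\label{prop:gap}
If $\la f,1\ra=0$, then $\la Tf,f\ra\le(1/p+2\eta)\la f,f\ra$.
\end{prop}
\begin{proof}
Put $\Delta=1-T$ and $D_v(L)=f(L)-f(L^v)$, so that $\Delta f(L)$ is the
average of $D_v(L)$ over the points $v$. Let $S(L)$ be the average of
$D_v(L)^2$ over the points, and let $B(L)$ be the average of
$D_v(L)D_{v'}(L)$ over the ordered pairs $v\sim v'$. Write $S$ and $B$ for
their means with respect to $\mu$. Then $S=2\la\Delta f,f\ra$.

By the eigenvalue bound \eqref{eq:eta} for the graph on the points of $L$,
we have $B(L)\le(\Delta f(L))^2+\eta S(L)$. Hence
\begin{equation}\label{eq:upper}
B\le\la\Delta f,\Delta f\ra+\eta S.
\end{equation}

The Laplacian of $K_{p+1,p+1}$ has eigenvalues $0$, $p+1$ and $2(p+1)$.
Therefore every function $g$ on its vertices satisfies
\[
\sum_x\Bigl(\sum_{y}(g(x)-g(y))\Bigr)^2
\ge\frac{p+1}2\sum_x\sum_{y}(g(x)-g(y))^2,
\]
where $y$ runs over the vertices adjacent to $x$. For $\dim W=2$, put
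\[
F(L,L_W)=\sum_{v,v'\subset W,\ v\ne v'}D_v(L)D_{v'}(L)
-\frac{p-1}2\sum_{v\subset W}D_v(L)^2 .
\]
The last inequality says that $\sum_{L\supset M}F(L,M)\ge0$ for each $M$.
By Lemma~\ref{lem:mass}, the mean of $F(L,L_W)$ over $L$ and $W$ is
nonnegative. Every pair $v\sim v'$ lies in exactly one $W$, and all points
lie in the same number of subspaces $W$. So this mean is
$(p+1)\bigl(pB-\frac{p-1}2S\bigr)$, and $B\ge\frac{p-1}{2p}S$. Together
with \eqref{eq:upper}, this gives
\[
\la\Delta f,\Delta f\ra\ge\Bigl(1-\frac1p-2\eta\Bigr)\la\Delta f,f\ra .
\]
Applying this to eigenfunctions, we see that every nonzero eigenvalue of
the positive semidefinite operator $\Delta$ is at least $1-1/p-2\eta$. The
kernel of $\Delta$ consists of the constants, and the result follows.
\end{proof}

\subsection{Neighbors with short vectors}

The following lemma rests on the absolute bound of Delsarte, Goethals and
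Seidel~\cite{DGS}, which Regev and Stephens-Davidowitz~\cite{RS} applied to
the shells of an integral lattice. We use the minimum to lower the degree
of the polynomials. The factor $w^{d-1}$ gained in this way is what allows
us to reach the constant $1/(2\pi e)$ with $p=2$.

\begin{lem}\label{lem:theta}
Let $L$ be an integral lattice of rank $n$ with $\min L\ge d$, where $d$ is
a positive integer. Let $y>0$ and $w=e^{-\pi y/2}$. Then
\[
\theta_L(y)\le1+2w^{d-1}(1-w)^{-n}.
\]
\end{lem}
\begin{proof}
Let $k\ge d$ and $t=\lfloor k-d/2\rfloor$, so that $t<k$. If $x,x'\in L$
have norm $k$ and $x'\ne\pm x$, then $x\pm x'$ have norm at least $d$. So
$(x,x')$ is an integer of absolute value at most $t$. The polynomial
\[
F_x(z)=(x,z)\prod_{j=1}^t\Bigl((x,z)^2-\frac{j^2}k(z,z)\Bigr)
\]
is homogeneous of degree $2t+1$. It vanishes at every such $x'$, but not at
$x$. Hence the polynomials $F_x$, one for each pair $\pm x$, are linearly
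independent. Since $2t+1\le s_k$, where $s_k=2k-d+1$, the number of vectors
of norm $k$ is at most $2\binom{n+s_k-1}{s_k}$. Now
$e^{-\pi yk}=w^{s_k+d-1}$, and the integers $s_k$ are distinct. Thus
\[
\theta_L(y)-1\le2w^{d-1}\sum_{s\ge0}\binom{n+s-1}sw^s
=2w^{d-1}(1-w)^{-n}.\qedhere
\]
\end{proof}

Put
\[
m_0=\frac{n-4\log p}{2\pi e},
\]
where the logarithm is the natural one.

\begin{prop}\label{prop:degree}
Let $m$ be an integer with $1\le m\le m_0$, and let $L\in X_{>m}$. The
proportion of the $p$-neighbors of $L$ which lie outside $X_{>m}$ is less
than $0.43$ if $p=2$, and less than $0.51$ if $p$ is odd.
\end{prop}
\begin{proof}
Let $b$ be this proportion. If $p=2$, the lattices are even, and we replace
$m$ by $2\lfloor m/2\rfloor$. This does not change $X_{>m}$.

A nonzero vector of $L^v$ of norm at most $m$ does not belong to $L$. If
there is one, then by \eqref{eq:new} the point $v$ is spanned by a pair
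$\pm u$ of vectors of $L$ of norm at most $p^2m$. With $y=p^2/e$, we obtain
from \eqref{eq:poisson} that
\[
2bc\le e^{\pi p^2m/y}\theta_L(1/y)
=p^ne^{\pi em-n/2}\theta_L(y)
=p^{n-2}e^{\pi e(m-m_0)}\theta_L(y).
\]
Put $w=e^{-\pi p^2/(2e)}$. Take $d=m+2$ if $p=2$, and $d=m+1$ otherwise. By
\eqref{eq:c} and Lemma~\ref{lem:theta},
\begin{equation}\label{eq:b}
b<\frac p{2(p+1)}(1+\delta),\qquad
\delta=2e^{\pi e(m-m_0)}w^{d-1}(1-w)^{-n}.
\end{equation}

Suppose that $p=2$. Then $w=e^{-2\pi/e}<0.0992$. Since $e^{\pi e}w>1$, we
have
\[
e^{\pi e(m-m_0)}w^m\le w^{m_0}=2^{4/e^2}e^{-n/e^2}.
\]
Moreover, $-\log(1-w)<0.105<e^{-2}$ and $2^{4/e^2}<1.456$. Hence
$\delta\le2w\cdot2^{4/e^2}<0.29$, and \eqref{eq:b} gives $b<0.43$.

Suppose that $p$ is odd. Then $w<e^{-5.2}<0.0056$ and $4w\log p<0.025$.
Since $\pi e>5$, we have $e^{\pi e(m-m_0)}w^m\le e^{-5m_0}$. Also
\[
-n\log(1-w)\le1.01\,w\,(2\pi em_0+4\log p)\le0.1\,m_0+0.03.
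\]
As $m_0\ge1$, it follows that $\delta\le2e^{-4.87}<0.02$, and
\eqref{eq:b} gives $b<0.51$.
\end{proof}

\subsection{Connectedness}

We can now prove our main result.

\begin{thm}\label{thm:main}
Let $\cG$ be the genus of odd or of even unimodular lattices of rank $n$,
and let $p$ be a prime, odd in the first case. Let $m$ be an integer with
\[
1\le m\le\frac{n-4\log p}{2\pi e}.
\]
If $L,L'\in\cG$ have minimum greater than $m$, then there are lattices
\[
L=L_0,\ L_1,\ \dots,\ L_t\cong L'
\]
in $\cG$, all of minimum greater than $m$, such that each $L_i$ is a
$p$-neighbor of $L_{i-1}$. Moreover, the neighbor walk on $X_{>m}$ has gap
at least $1/25$.
\end{thm}
\begin{proof}
The hypothesis implies $n\ge20$, so $\eta\le p^{-8}$. By
Propositions~\ref{prop:gap} and \ref{prop:degree}, Lemma~\ref{lem:compare}
applies to $A=X_{>m}$ with $(a,\lambda)=(0.57,0.51)$ if $p=2$, and with
$(a,\lambda)=(0.49,0.34)$ if $p$ is odd. A path of isometry classes lifts
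to a chain of lattices starting at $L$.
\end{proof}

\begin{cor}\label{cor:length}
In Theorem~\ref{thm:main}, one can take $t\le Cn^2\log n$, where $C$ is an
absolute constant.
\end{cor}
\begin{proof}
Let $A=X_{>m}$ and $Q=(1+P)/2$. On the functions on $A$ orthogonal to the
constants, the eigenvalues of $Q$ lie in $[0,49/50]$. For the indicator
functions of two classes in $A$, this gives
\[
\la Q^t1_L,1_{L'}\ra\ge\frac{\mu(L)\mu(L')}{\mu(A)}
-\Bigl(\frac{49}{50}\Bigr)^t\sqrt{\mu(L)\mu(L')}.
\]
The right-hand side is positive once $(49/50)^t<\min_{N\in X}\mu(N)$. The
mass of $\cG$ is at most $\exp(O(n^2\log n))$ by the Minkowski--Siegel
formula, and $\Aut(N)$ embeds in $\mathrm{GL}_n(\FF_3)$. Thus
$-\log\mu(N)=O(n^2\log n)$ for all $N\in X$.
\end{proof}

\section{Extremal even unimodular lattices of rank 32}\label{sec:32}

For $p=2$ and $m=2$, Theorem~\ref{thm:main} covers the even lattices of
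every rank $n\ge40$. In this section, we deal with rank $32$. Until
Theorem~\ref{thm:rootless}, $\cG$ is the genus of even unimodular lattices
of rank $32$ and $p=2$. Thus
\[
c=(2^{16}-1)(2^{15}+1)=2147516415,
\]
and we regard a point as a nonzero singular class in $L/2L$. The lattices
of $\cG$ without roots are called \emph{extremal}.

Let $\rho(L)$ be the number of roots of $L$. The modular forms of weight
$16$ for $\mathrm{SL}_2(\ZZ)$ form a space of dimension $2$, which gives
\begin{equation}\label{eq:theta32}
\begin{split}
\sum_{x\in L}q^{(x,x)/2}
={}&1+146880q^2+64757760q^3+4844836800q^4+\cdots\\
&+\rho(L)\,(q+216q^2-3348q^3+13888q^4+\cdots).
\end{split}
\end{equation}

\subsection{Extremal neighbors of an extremal lattice}

The study of the vectors of norm $8$ in a class modulo $2L$ goes back to
Koch and Venkov~\cite{KV}. We need three moments of their distribution.

\begin{prop}\label{prop:degree32}
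Every extremal lattice $L\in\cG$ has at least $638599815$ extremal
$2$-neighbors. This number is greater than $0.297c$.
\end{prop}
\begin{proof}
Every vector of norm $8$ lies in a point of $L$. Let $\nu(v)$ be the number
of pairs $\pm u$ of vectors of norm $8$ in the point $v$. By
\eqref{eq:new}, $L^v$ is extremal if $\nu(v)=0$. By \eqref{eq:theta32},
\[
\sum_v\nu(v)=2422418400.
\]

Let $u_1,u_2$ be vectors of norm $8$ in the same point, with
$u_2\ne\pm u_1$. The vectors $(u_1\pm u_2)/2$ are nonzero elements of $L$
whose norms add up to $8$. So both have norm $4$, and $(u_1,u_2)=0$. In
this way the ordered pairs $(u_1,u_2)$ correspond bijectively to the
ordered pairs of orthogonal vectors of norm $4$. By
Lemma~\ref{lem:design}, $\sum_v2\nu(v)(2\nu(v)-2)=146880\cdot80910$, that
is,
\[
\sum_v\binom{\nu(v)}2=1485507600.
\]

Next, let $u_1,u_2,u_3$ be pairwise orthogonal vectors of norm $8$ in the
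same point. Then
\[
x=\tfrac12(u_1-u_2),\qquad y=\tfrac12(u_2-u_3),\qquad z=\tfrac12(u_2+u_3)
\]
are vectors of norm $4$ with $(x,y)=(x,z)=-2$ and $(y,z)=0$. Every such
triple $(x,y,z)$ arises exactly once, namely from
$(u_1,u_2,u_3)=(2x+y+z,\,y+z,\,z-y)$. By Lemma~\ref{lem:design},
$48\sum_v\binom{\nu(v)}3=146880\cdot1240\cdot171$, that is,
\[
\sum_v\binom{\nu(v)}3=648842400.
\]

The polynomial
\[
\frac{(1-\nu)(3-\nu)(4-\nu)}{12}=1-\nu+\frac56\binom\nu2-\frac12\binom\nu3
\]
equals $1$ at $\nu=0$ and is nonpositive at every positive integer. Hence
the number of points with $\nu(v)=0$ is at least
\[
2147516415-2422418400+1237923000-324421200=638599815.\qedhere
\]
\end{proof}

\subsection{The large eigenvalues of the neighbor operator}

Proposition~\ref{prop:gap} is too weak to be combined with
Proposition~\ref{prop:degree32}. In fact, $T$ does have an eigenvalue close
to $1/2$.

\begin{lem}\label{lem:rho}
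The function $\rho-\la\rho,1\ra$ is an eigenfunction of $T$ with eigenvalue
$(2^{30}+13886)/c$.
\end{lem}
\begin{proof}
A root $\alpha$ of $L$ belongs to $L^v$ if and only if $v$ is orthogonal to
$\alpha$ in $L/2L$. Adding $\alpha$ exchanges the singular and the
nonsingular vectors of $\alpha^\perp$, so there are $2^{30}-1$ such points.
The roots of $L^v$ outside $L$ are the vectors $u/2$, where $u\in v$ has
norm $8$. By \eqref{eq:theta32}, there are $4844836800+13887\rho(L)$
vectors of norm $8$ in $L\setminus2L$. Therefore
\[
cT\rho=(2^{30}+13886)\rho+4844836800 .
\]
The assertion follows, since $T$ preserves the mean and $\rho$ is not
constant.
\end{proof}

To see that there are no further large eigenvalues, we recall the
classification of Arthur~\cite{Arthur}, which was extended to the definite
orthogonal groups in question by Ta\"\i bi~\cite{Taibi}. We use the
formulation of Chenevier and Lannes \cite[Chapters~6 and 8]{CL}. For a
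cuspidal automorphic representation $\pi$ of $\mathrm{PGL}_k$ over $\QQ$
which is unramified at all primes, let $c_2(\pi)$ be its Satake parameter
at $2$. The $k$ eigenvalues of its infinitesimal character are called its
\emph{weights}. Put
\[
\chi_d=2^{(d-1)/2}+2^{(d-3)/2}+\dots+2^{-(d-1)/2}.
\]

\begin{thm}[\cite{Arthur,CL,Taibi}]\label{thm:arthur}
The space of complex functions on $X$ has a basis of simultaneous Hecke
eigenfunctions. Each of them has a parameter $\psi=\bigoplus_i\pi_i[d_i]$,
where $\pi_i$ is a self-dual cuspidal automorphic representation of
$\mathrm{PGL}_{n_i}$ unramified at all primes and $\sum_in_id_i=32$, with
the following properties.
\begin{enumerate}
\item[(i)] The eigenvalue of $cT$ is $2^{15}\sum_i\chi_{d_i}\tr c_2(\pi_i)$.
\item[(ii)] $\pi_i$ is orthogonal if $d_i$ is odd, and symplectic if $d_i$
is even.
\item[(iii)] The numbers $\omega+(d_i-1)/2-j$, where $\omega$ is a weight
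of $\pi_i$ and $0\le j<d_i$, form the multiset
$\{\pm15,\pm14,\dots,\pm1,0,0\}$.
\item[(iv)] If some $n_id_i$ is odd, then at most one member of the basis
has parameter $\psi$.
\end{enumerate}
\end{thm}

We also use the following facts about the representations $\pi_i$ (see
\cite[Section~9.1]{CL}). If $n_i=1$, then $\pi_i$ is trivial, hence
orthogonal of weight $0$, and we write $[d_i]$ for $\pi_i[d_i]$. If
$n_i=2$, then $\pi_i$ is symplectic. If $n_i=3$ and the weights are $0$ and
$\pm(k-1)$, then $\pi_i$ is the symmetric square of a cuspidal eigenform of
weight $k$ for $\mathrm{SL}_2(\ZZ)$. Finally, the eigenvalues of
$c_2(\pi_i)$ have absolute value less than $\sqrt2$, by Jacquet and
Shalika~\cite{JS}.

\begin{prop}\label{prop:gap32}
If $\la f,1\ra=\la f,\rho\ra=0$, then $\la Tf,f\ra\le0.251\la f,f\ra$.
\end{prop}
\begin{proof}
Consider a member of the basis in Theorem~\ref{thm:arthur}, and let $d$ be
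the largest of the $d_i$ in its parameter $\psi$. If $d>16$, then the
corresponding $\pi_i$ is trivial, and $d$ is odd by (ii).

If $d=31$, then $\psi=[31]\oplus[1]$.

If $d=29$, then by (iii) the other summands account for the numbers
$15,0,-15$. No two of these differ by $1$, so these summands have $d_i=1$,
and they are orthogonal by (ii). None of them has $n_i=2$, and a trivial
one accounts only for $0$. Hence $\psi=[29]\oplus\pi[1]$, where $\pi$ is
the symmetric square of the unique normalized cusp form of weight $16$.

By (iv), at most two members of the basis have $d\ge29$. For the others, we
bound $\sigma=\bigl|\sum_i\chi_{d_i}\tr c_2(\pi_i)\bigr|$, using that
$\chi_d<2^{(d+1)/2}$ and that $\chi_d/d$ increases with $d$. If $d=27$,
then
\[
\sigma\le\chi_{27}+\sqrt2\,\chi_5<2^{14}+11.
\]
If $d\le25$, then $\sigma\le32\sqrt2\,\chi_{25}/25<2^{14}$. Since
$c>2^{31}$, in both cases the eigenvalue of $T$ is less than
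$(2^{14}+11)/2^{16}<0.251$, by (i).

Thus $T$ has at most two eigenvalues greater than $0.251$, counted with
multiplicity. By Lemma~\ref{lem:rho}, their eigenfunctions span the same
space as $1$ and $\rho$. As $T$ is self-adjoint, the result follows.
\end{proof}

\subsection{Lattices without roots}

\begin{thm}\label{thm:rootless}
Let $L$ and $L'$ be even unimodular lattices of the same rank, both without
roots. Then $L$ can be joined to a lattice isometric to $L'$ by a chain of
$2$-neighbors consisting of even unimodular lattices without roots. The
neighbor walk on these lattices has gap at least $1/25$.
\end{thm}
\begin{proof}
There are no such lattices of rank $8$ or $16$, and the Leech lattice is
the only one of rank $24$. If $n\ge40$, then $(n-4\log2)/(2\pi e)>2$, and
Theorem~\ref{thm:main} applies with $m=2$.

Let $n=32$ and $A=X_{>2}$. The function $\rho$ vanishes on $A$, so
$\la f,\rho\ra=0$ for every function $f$ on $A$. By
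Propositions~\ref{prop:degree32} and \ref{prop:gap32},
Lemma~\ref{lem:compare} applies with $a=0.297$ and $\lambda=0.251$.
\end{proof}

\begin{rem}
In rank $32$, Theorem~\ref{thm:rootless} depends on \cite{Arthur,Taibi},
and hence on the stabilization of the twisted trace formula on which these
works rely. Theorem~\ref{thm:main} and the other cases of
Theorem~\ref{thm:rootless} do not.
\end{rem}

\begin{rem}
Theorem~\ref{thm:rootless} covers the extremal even unimodular lattices of
ranks $32$ and $40$. The extremal lattices of rank $n\ge48$, whose minimum
is $2\lfloor n/24\rfloor+2$, lie beyond the range of
Theorem~\ref{thm:main}, and we make no claim about them.
\end{rem}

\appendix
\section{Appendix: minimal vectors in rank 32}

The following numbers are known (cf.~\cite{KV,Venkov}). We derive them here
so that Proposition~\ref{prop:degree32} can be checked by hand.

\begin{lem}\label{lem:design}
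Let $L$ be an extremal even unimodular lattice of rank $32$, let $R$ be its
set of vectors of norm $4$, and let $x\in R$.
\begin{enumerate}
\item[(i)] There are $80910$ vectors $y\in R$ with $(x,y)=0$, and $1240$
with $(x,y)=-2$.
\item[(ii)] If $y\in R$ and $(x,y)=-2$, then there are $171$ vectors
$z\in R$ with $(x,z)=-2$ and $(y,z)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|R|=146880$. By Venkov~\cite{Venkov}, $R$ is a spherical
$7$-design: a polynomial of degree at most $7$ has the same average over
$R$ as over the sphere of radius $2$. If $y\in R$ and $y\ne\pm x$, then
$|(x,y)|\le2$. Let $N_j$ be the number of $y\in R$ with $(x,y)=j$. The
second and fourth moments give
\begin{align*}
32+8N_2+2N_1&=146880\cdot\frac{16}{32}=73440,\\
512+32N_2+2N_1&=146880\cdot\frac{3\cdot256}{32\cdot34}=103680.
\end{align*}
Hence $N_2=1240$, $N_1=31744$ and $N_0=80910$, which proves (i).

For (ii), put $x_1=x$, $x_2=y$ and $x_3=-x-y$, and attach to $z\in R$ the
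triple $((z,x_1),(z,x_2),(z,x_3))$. Its entries add up to $0$. Up to order
and an overall sign, it is one of
\[
(0,0,0),\quad(1,-1,0),\quad(2,-2,0),\quad(2,-1,-1),\quad(4,-2,-2),
\]
and the last type occurs only for the six vectors $\pm x_i$. Consider the
bijections $z\mapsto-z$ and, for $(z,x_i)=2$, $z\mapsto z-x_i$. They show
that the six triples of type $(2,-2,0)$ occur equally often, say $\alpha$
times each. Counting the vectors with $(z,x_i)=\pm2$ shows that each of the
six triples of type $(2,-1,-1)$ occurs $\beta=1238-2\alpha$ times.

If $(s,\varphi)$ are polar coordinates of the projection of $z$ to the
plane of the $x_i$, with $\varphi$ measured from $x_1$, then
$(z,x_1)(z,x_2)(z,x_3)=2s^3\cos3\varphi$. The average of its square over
the sphere of radius $2$ is
\[
2\cdot2^6\cdot\frac{2\cdot4\cdot6}{32\cdot34\cdot36}=\frac8{51}.
\]
Therefore $6\cdot4\beta+6\cdot256=146880\cdot8/51=23040$. This gives
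$\beta=896$ and $\alpha=171$.
\end{proof}

\end{document}
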